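# One Dressing Identity for the Diamond Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez obtained closed matrix equations for eighteen models of the KPZ class from a Darboux theorem, proved separately in a discrete, a semi-discrete, a parabolic and a continuum regime. This work deduces all four cases, with the same hypotheses and conclusions, from one identity valid in any associative ring. The hypotheses become statements about division by a single operator, the dressing becomes a conjugation, and the proof comes down to the cancellation of one term. We also give a short proof of the accompanying product graph theorem.

## 1. Introduction

### 1.1 The KPZ universality class

Many exactly solvable models of random growth have distribution functions given by Fredholm determinants. Quastel and Remenik [QR22] showed that the determinants of the KPZ fixed point are governed by the matrix KP equation. Rodriguez [Rod26] found a common mechanism for results of this kind. The kernel of a model satisfies linear conditions whose coefficients solve a nonlinear system, the *diamond equations*. A Darboux theorem then turns the resolvent of the kernel into a new solution of that system.

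### 1.2 Overview of the main results

The Darboux theorem is the central result of [Rod26]. It appears there as Theorem 1.2, and in full as Theorems 2.5, 3.6, 3.19, 4.6 and 5.5 together with Propositions 4.4 and 5.4. The regimes are handled separately by expanding the dressed equations, and in the last two regimes the expansions run to several pages.

The proof below expands no dressed equation. Lemma 2.2 does all the nonlinear work at once. In each regime it then remains to rewrite the linear hypotheses in operator form and to read off the leading terms of a conjugation.

Section 5, which the main proof does not use, treats the product graph theorem [Rod26, Theorems 1.4 and 2.26]. The eighteen model equations come from inserting particular kernels into these theorems. The model-by-model check of the linear hypotheses is a separate matter and is not repeated here.

### 1.3 Previous work: binary Darboux transformations

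The idea of dressing by conjugation goes back to Zakharov and Shabat [ZS74], and the operator $W$ used below is the classical binary Darboux operator [OS93, Nim94]. Nimmo [Nim94] obtains it by composing two elementary transformations, which needs square invertible waves. Liu and Mañas [LM97] allow vector-valued waves for the scalar KP hierarchy, using recursions for the dressed coefficients and an adjoined test solution. Chvartatskyi and Sydorenko [CS13] conjugate matrix differential operators by $W$. Darboux transformations of the non-abelian Hirota–Miwa equation and its continuum limits appear in [Nim06, LNT09].

Building the transformation from a Sylvester identity is the method of Sakhnovich [Sak09]. Dimakis and Müller-Hoissen [DM13] give a universal version in bidifferential calculus, starting from a seed with an invertible potential. The use of two opposite expansions in §3.2 is borrowed from the theory of the Toda hierarchy [UT84].

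The contribution here is the formulation (2.1), which lets one short computation cover shifts and derivatives of any order. It requires no invertibility of the weights or the waves, and no test solution.

### 1.4 Main results of this work

Let $E$ and $H$ be vector spaces over a field $\mathbb F$, which is arbitrary in the discrete regime and is $\mathbb R$ or $\mathbb C$ otherwise. The data are functions of a point $u$: weights $C_i,\Lambda_i\in\operatorname{End}(E)$, waves $\Psi\in\operatorname{Hom}(E,H)$ and $\Phi\in\operatorname{Hom}(H,E)$, and a kernel $K\in\operatorname{End}(H)$. An omitted argument is $u$.

Shifts are invertible, and all shifts and derivatives commute. As in [Rod26], functions of continuous variables, including resolvents, are smooth and obey the product rule. In the semi-discrete regime one derivative suffices. We write $\dot f$ and $f'$ for the derivatives of $f$ along $\partial_1$ and $\partial_2$.

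Each regime has *linear conditions* on $(\Psi,\Phi,K)$ and *diamond equations* on the weights. The linear conditions consist of one identity for $K$ in a distinguished direction, and three identities in every other direction.

**Discrete regime.** The shifts are $T,S_1,S_2,\dots$. The linear conditions are $K(Tu)-K=\Psi(Tu)\Phi(Tu)$ and

$$
\begin{aligned}
\Psi(S_ju)&=\Psi(Tu)C_j-\Psi\Lambda_j,\\
\Phi(Tu)&=C_j\Phi(S_ju)-\Lambda_j(Tu)\Phi(TS_ju),\\
K(S_ju)-K&=\Psi(Tu)C_j\Phi(S_ju).
\end{aligned}\tag{1.1}
$$

The diamond equations are $X_{ij}=Y_{ij}=Z_{ij}=0$, where

$$
\begin{aligned}
X_{ij}&=C_i(Tu)C_j(S_iu)-C_j(Tu)C_i(S_ju),\\
Y_{ij}&=C_i\Lambda_j(S_iu)+\Lambda_i(Tu)C_j(S_iu)-C_j\Lambda_i(S_ju)-\Lambda_j(Tu)C_i(S_ju),\\
Z_{ij}&=\Lambda_i\Lambda_j(S_iu)-\Lambda_j\Lambda_i(S_ju).
\end{aligned}
$$

**Semi-discrete regime.** Direction $1$ becomes continuous, and everything else is unchanged. In the *standard* presentation we set $S_1=\mathrm{id}$ and require

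$$
\dot\Psi=\Psi(Tu)C_1-\Psi\Lambda_1,\quad
\dot\Phi(Tu)=\Lambda_1(Tu)\Phi(Tu)-C_1\Phi,\quad
\dot K=\Psi(Tu)C_1\Phi. \tag{1.2}
$$

The diamond equations for $(1,j)$ are then $X_{1j}=0$, $Y_{1j}=\dot C_j$, $Z_{1j}=\dot\Lambda_j$.

In the *dual* presentation we set $S_1=T$ and require

$$
\dot\Psi(Tu)=\Psi(Tu)C_1-\Psi\Lambda_1,\quad
\dot\Phi(Tu)=\Lambda_1(Tu)\Phi(T^2u)-C_1\Phi(Tu),\quad
\dot K=\Psi\Lambda_1\Phi(Tu). \tag{1.3}
$$

The diamond equations for $(1,j)$ are then $X_{1j}=-\dot C_j(Tu)$, $Y_{1j}=-\dot\Lambda_j(Tu)$, $Z_{1j}=0$.

**Parabolic regime.** There are two derivatives and one shift $S$. The linear conditions are $K'=\Psi\Phi$ and

$$
\begin{aligned}
\dot\Psi&=\tfrac12\Psi''+\Psi'C_1-\Psi\Lambda_1, & \Psi(Su)&=\Psi'C_2-\Psi\Lambda_2,\\
\dot\Phi&=-\tfrac12\Phi''+(C_1\Phi)'+\Lambda_1\Phi, & \Phi&=-(C_2\Phi(Su))'-\Lambda_2\Phi(Su),\\
\dot K&=\tfrac12(\Psi'\Phi-\Psi\Phi')+\Psi C_1\Phi, & K(Su)-K&=\Psi C_2\Phi(Su).
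\end{aligned}\tag{1.4}
$$

Put $[f,g]_S=fg-g\,f(Su)$ and $\mathcal Hf=\dot f-\frac12f''$. The diamond equations are $X=Y=Z=0$, where

$$
\begin{aligned}
X&=C_2'-[C_1,C_2]_S,\\
Y&=\mathcal HC_2+C_1'C_2-C_2'C_1(Su)+\Lambda_2'-[C_1,\Lambda_2]_S-[\Lambda_1,C_2]_S,\\
Z&=\mathcal H\Lambda_2+\Lambda_1'C_2-\Lambda_2'C_1(Su)-[\Lambda_1,\Lambda_2]_S.
\end{aligned}
$$

**Continuum regime.** The variables are $(t,x,a)$, and there are two weights $C,\Lambda$. The linear conditions are $K_a=-\Psi\Phi$ and

$$
\begin{aligned}
\Psi_x&=\Psi_{aa}-2\Psi C, & \Psi_t&=-\tfrac13\Psi_{aaa}+\Psi_aC-\Psi\Lambda,\\
\Phi_x&=-\Phi_{aa}+2C\Phi, & \Phi_t&=-\tfrac13\Phi_{aaa}+(C\Phi)_a+\Lambda\Phi,\\
K_x&=\Psi\Phi_a-\Psi_a\Phi, & K_t&=\tfrac13(\Psi_{aa}\Phi-\Psi_a\Phi_a+\Psi\Phi_{aa})-\Psi C\Phi.
\end{aligned}\tag{1.5}
$$

The diamond equations are $\mathscr E_1=\mathscr E_2=0$, where

$$
\mathscr E_1=2\Lambda_a+C_x+C_{aa},\qquad
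\mathscr E_2=2C_t-\Lambda_x+\Lambda_{aa}+\tfrac23C_{aaa}-2C_aC+2[C,\Lambda].
$$

**Theorem 1.1 (Darboux transformation [Rod26]).** *In any regime, let the weights solve the diamond equations and let $(\Psi,\Phi,K)$ satisfy the linear conditions. Suppose that $R=(I-zK)^{-1}$ exists everywhere for some $z\in\mathbb F$. Set*

$$
\mathcal A=z\Phi R\Psi,\qquad \mathcal M=I+\mathcal A,\qquad \widehat\Psi=R\Psi,\qquad \widehat K=KR.
$$

*Set $\widehat\Phi=\Phi R(T^{-1}u)$ in the first two regimes and $\widehat\Phi=\Phi R$ in the last two. The dressed weights are as follows.*

- **(a)** *Discrete and semi-discrete. Here $\mathcal M$ is invertible, $\widehat\Lambda_i=\Lambda_i$, and $\widehat C_i=\mathcal M(Tu)^{-1}C_i\mathcal M(S_iu)$. In the dual presentation $\widehat C_1$ has the additional term $\mathcal M(Tu)^{-1}\dot{\mathcal M}(Tu)$.*
- **(b)** *Parabolic. Here $\widehat C_i=C_i$ and $\widehat\Lambda_i=\Lambda_i+\Delta_i$, with $\Delta_1=\mathcal A'+[\mathcal A,C_1]$ and $\Delta_2=[\mathcal A,C_2]_S$.*
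- **(c)** *Continuum. Here $\widehat C=C-\mathcal A_a$ and $\widehat\Lambda=\Lambda+\frac12(\mathcal A_x+\mathcal A_{aa})$.*

*The dressed weights solve the diamond equations, and $(\widehat\Psi,\widehat\Phi,\widehat K)$ satisfies the linear conditions for these weights. The dressed kernel has the resolvent $(I+z\widehat K)^{-1}=I-zK$.*

The last assertion is the identity $I+zKR=R$. If $z=0$, nothing is changed by the dressing. Otherwise we may replace $(\Psi,K)$ by $(z\Psi,zK)$, since the conditions are linear in this pair. **From now on $z=1$.**

## 2. The Algebraic Framework

This section proves the dressing identity (Lemma 2.2) and reduces Theorem 1.1 to three checks. Let $\mathcal D$ be an associative ring with unit, and fix $\partial\in\mathcal D$. We write $\equiv$ for congruence modulo the left ideal $\mathcal D\partial$.

**Definition 2.1.** Let $L,D\in\mathcal D$ with $[D,\partial]=0$. A triple $(\psi,\phi,K)$ in $\mathcal D$ is *compatible* with $(L,D)$ if $[\partial,K]=\psi\phi$ and there are $\beta,\gamma,\kappa\in\mathcal D$ with

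$$
\psi L-D\psi=\partial\beta,\qquad L\phi-\phi D=\gamma\partial,\qquad [D,K]+\beta\phi=\kappa\partial. \tag{2.1}
$$

**Lemma 2.2.** *Let $(\psi,\phi,K)$ be compatible with $(L,D)$, and suppose that $R=(1-K)^{-1}$ exists in $\mathcal D$. Define the following elements of $\mathcal D$:*

$$
\widehat\psi=R\psi,\quad \widehat\phi=\phi R,\quad \widehat K=R-1,\quad
\widehat\beta=R(\beta-\kappa\widehat\psi),\quad
\widehat L=L-\gamma\widehat\psi+\phi\widehat\beta .
$$

*Let $\mathcal P\supset\mathcal D$ be a ring in which $\partial$ is invertible. Then $W=1+\widehat\phi\,\partial^{-1}\psi$ has inverse $1-\phi\,\partial^{-1}\widehat\psi$ in $\mathcal P$, and*

$$
WLW^{-1}=\widehat L .
$$

*Moreover, $(\widehat\psi,\widehat\phi,\widehat K)$ is compatible with $(\widehat L,D)$.*

**Proof.** Put $G=1-K$, $J=\partial^{-1}\psi$, $\widehat J=\partial^{-1}\widehat\psi$ and $V=1-\phi\widehat J$. We have

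$$
\psi\phi=G\partial-\partial G,\qquad \widehat\psi\widehat\phi=\partial R-R\partial, \tag{2.2}
$$

where the second identity is the first multiplied by $R$ on both sides.

*The inverse.* By (2.2), $JV=G\widehat J$ and $\widehat JW=RJ$. Hence $WV=V+\phi\widehat J=1$ and $VW=W-\widehat\phi J=1$.

*The conjugation.* The three relations (2.1) say

$$
JL=\beta+DJ,\qquad L\phi=\phi D+\gamma\partial,\qquad DG-\beta\phi=GD-\kappa\partial .
$$

Therefore

$$
\begin{aligned}
LV&=L-\gamma\widehat\psi-\phi D\widehat J,\\
JLV&=\beta+(DG-\beta\phi)\widehat J=G(\widehat\beta+D\widehat J).
\end{aligned}\tag{2.3}
$$

Add $\phi R$ times the second line to the first. The terms $\phi D\widehat J$ cancel, leaving $WLV=\widehat L$.

*The dressed triple.* The identity $[\partial,\widehat K]=\widehat\psi\widehat\phi$ is (2.2). By (2.3), $\widehat J\widehat L=RJLV=\widehat\beta+D\widehat J$. Multiplying on the left by $\partial$ gives the first relation of (2.1). Finally $\widehat\psi\widehat\phi\equiv\partial R$, so

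$$
\begin{aligned}
\widehat\beta\widehat\phi&\equiv R(\beta\phi-\kappa\partial)R=-R[D,K]R=-[D,R],\\
\widehat L\widehat\phi&\equiv(L\phi-\gamma\partial)R-\phi[D,R]=\widehat\phi D .
\end{aligned}
$$

These are the third and second relations. ∎

In each regime we attach to the weights a pair $(L_i,D_i)$ for each non-distinguished direction, and check three facts.

1. The diamond equations hold if and only if the $L_i$ commute.
2. The linear conditions hold if and only if the waves and kernel are compatible with every $(L_i,D_i)$.
3. $\widehat L_i$ is the operator attached to the dressed weights.

Theorem 1.1 then follows. The operator $W$ does not depend on $i$, so

$$
[\widehat L_i,\widehat L_j]=W[L_i,L_j]W^{-1}=0,
$$

and facts 1 and 3 give the dressed diamond equations. The last assertion of Lemma 2.2, with facts 2 and 3, gives the dressed linear conditions.

Throughout, $\mathcal D$ is the ring of formal difference-differential operators whose coefficients are functions with values in $\operatorname{End}(E\oplus H)$. The data occupy the evident blocks. Juxtaposition is the operator product, so that $Tf=f(Tu)T$ and $\partial_1f=f\partial_1+\dot f$. In the semi-discrete regime no product we form contains $\partial_1$ twice, which is why one derivative suffices.

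## 3. The Discrete and Semi-Discrete Frameworks

This section proves Theorem 1.1(a). Take

$$
\partial=1-T^{-1},\qquad \psi=\Psi,\qquad \phi=\Phi T^{-1},\qquad U_i=(T^{-1}C_i-\Lambda_i)S_i .
$$

Set $(L_i,D_i)=(U_i,S_i)$ in a discrete direction and $(L_1,D_1)=(\partial_1+U_1,\partial_1)$ in the continuous one. Note that $\widehat\phi=\Phi T^{-1}R=\widehat\Phi T^{-1}$.

### 3.1 The linear problem and diamond equations

**Proposition 3.1.** *Facts 1 and 2 hold for these operators.*

**Proof.** *The diamond equations.* Multiplying out gives

$$
\begin{aligned}
[U_i,U_j]&=(T^{-2}X_{ij}-T^{-1}Y_{ij}+Z_{ij})S_iS_j,\\
[\partial_1,U_j]&=(T^{-1}\dot C_j-\dot\Lambda_j)S_j=(T^{-2}\dot C_j(Tu)-T^{-1}\dot\Lambda_j(Tu))TS_j .
\end{aligned}
$$

Comparing powers of $T$ proves fact 1.

*The linear conditions.* We have $[\partial,K]=(K-K(T^{-1}u))T^{-1}$, so $[\partial,K]=\psi\phi$ is the distinguished identity. For the rest, drop the direction index. We use $T^{-1}=1-\partial$ on the left, and the fact that a power of $T$ on the right is invisible modulo $\mathcal D\partial$.

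In a discrete direction, with $\beta=-\Psi(Tu)CS$,

$$
\begin{aligned}
\psi L-D\psi&=\{\Psi(Tu)C-\Psi\Lambda-\Psi(Su)\}S+\partial\beta,\\
L\phi-\phi D&\equiv T^{-1}\{C\Phi(Su)-\Lambda(Tu)\Phi(TSu)-\Phi(Tu)\}S,\\
[D,K]+\beta\phi&\equiv\{K(Su)-K-\Psi(Tu)C\Phi(Su)\}S .
\end{aligned}
$$

In the standard continuous direction, with $\beta=-\Psi(Tu)C$,

$$
\begin{aligned}
\psi L-D\psi&=\{\Psi(Tu)C-\Psi\Lambda-\dot\Psi\}+\partial\beta,\\
L\phi-\phi D&\equiv T^{-1}\{\dot\Phi(Tu)+C\Phi-\Lambda(Tu)\Phi(Tu)\},\\
[D,K]+\beta\phi&\equiv\{\dot K-\Psi(Tu)C\Phi\}.
\end{aligned}
$$

In the dual continuous direction, with $\beta=-\Psi\Lambda T$,

$$
\begin{aligned}
\psi L-D\psi&=T^{-1}\{\Psi(Tu)C-\Psi\Lambda-\dot\Psi(Tu)\}T+\partial\beta,\\
L\phi-\phi D&\equiv T^{-1}\{\dot\Phi(Tu)+C\Phi(Tu)-\Lambda(Tu)\Phi(T^2u)\},\\
[D,K]+\beta\phi&\equiv\{\dot K-\Psi\Lambda\Phi(Tu)\}.
\end{aligned}
$$

A nonzero multiple of $\partial$, on either side, involves at least two powers of $T$, whereas each term with braces involves one. Also $\beta$ is determined by $\partial\beta$. So (2.1) holds exactly when the braces vanish, which is (1.1), (1.2) or (1.3). ∎

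### 3.2 Darboux transformations

**Proof of Theorem 1.1(a).** It remains to check fact 3. The element $\partial$ is invertible in two rings containing $\mathcal D$: the formal Laurent series in $T^{-1}$, and those in $T$. We apply Lemma 2.2 in both, noting that $\widehat L_i\in\mathcal D$ is the same each time.

In the first ring $\partial^{-1}=1+T^{-1}+\cdots$, so

$$
W=1+O(T^{-1}).
$$

In the second ring $T^{-1}\partial^{-1}=-1-T-\cdots$, so

$$
W=(1-\widehat\Phi\Psi)+O(T),\qquad W^{-1}=\mathcal M+O(T).
$$

The constant terms are mutually inverse, so $\mathcal M$ is invertible.

Write $L_i=L_i^-+L_i^+$, where the two summands are homogeneous in $T$ of consecutive degrees $d-1$ and $d$. The first expansion shows that $\widehat L_i-L_i^+$ has only terms of degree below $d$. The second shows that $\widehat L_i-\mathcal M^{-1}L_i^-\mathcal M$ has only terms of degree at least $d$. Hence

$$
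\widehat L_i=\mathcal M^{-1}L_i^-\mathcal M+L_i^+ .
$$

The weight $\Lambda_i$ sits in $L_i^+$ and is therefore unchanged. The summand $L_i^-$ is $T^{-1}C_iS_i$, except in the dual continuous direction, where it is $\partial_1+T^{-1}C_1T$. Conjugating it by $\mathcal M$ gives the stated $\widehat C_i$. ∎

**Remark 3.2.** At a given point, each coefficient in this argument involves only finitely many values of $R$. The dressed diamond equations at $u$ therefore need the resolvent only at finitely many shifts of $u$.

## 4. The Parabolic and Continuum Frameworks

This section proves Theorem 1.1(b) and (c). Take $\psi=\Psi$ and $\phi=\Phi$.

In the parabolic regime, take $\partial=\partial_2$, $(D_1,D_2)=(\partial_1,S)$, and

$$
L_1=\partial_1+\tfrac12\partial^2-\partial C_1-\Lambda_1,\qquad L_2=-(\partial C_2+\Lambda_2)S .
$$

In the continuum regime, take $\partial=-\partial_a$, $(D_1,D_2)=(\partial_x,\partial_t)$, and

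$$
L_1=\partial_x+\partial_a^2-2C,\qquad L_2=\partial_t+\tfrac13\partial_a^3-\partial_aC-\Lambda .
$$

### 4.1 The linear problem and diamond equations

**Proposition 4.1.** *Facts 1 and 2 hold for these operators.*

**Proof.** *The diamond equations.* Moving every $\partial$ to the left gives, in the two regimes respectively,

$$
[L_1,L_2]=-(\partial^2X+\partial Y+Z)S,\qquad [L_1,L_2]=-\partial_a\mathscr E_1+\mathscr E_2 .
$$

This proves fact 1.

*The linear conditions.* The relation $[\partial,K]=\Psi\Phi$ is the distinguished identity. Integration by parts gives, in the parabolic regime,

$$
\begin{aligned}
\Psi L_1-D_1\Psi&=\{\tfrac12\Psi''+\Psi'C_1-\Psi\Lambda_1-\dot\Psi\}+\partial\beta_1, & \beta_1&=\tfrac12(\Psi\partial-\Psi')-\Psi C_1,\\
\Psi L_2-D_2\Psi&=\{\Psi'C_2-\Psi\Lambda_2-\Psi(Su)\}S+\partial\beta_2, & \beta_2&=-\Psi C_2S,
\end{aligned}
$$

and in the continuum regime,

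$$
\begin{aligned}
\Psi L_1-D_1\Psi&=\{\Psi_{aa}-2\Psi C-\Psi_x\}+\partial\beta_1, & \beta_1&=\Psi_a-\Psi\partial_a,\\
\Psi L_2-D_2\Psi&=\{-\tfrac13\Psi_{aaa}+\Psi_aC-\Psi\Lambda-\Psi_t\}+\partial\beta_2, & \beta_2&=\Psi C-\tfrac13(\Psi\partial_a^2-\Psi_a\partial_a+\Psi_{aa}).
\end{aligned}
$$

A nonzero multiple of $\partial$ has positive order in $\partial$. So the first relation of (2.1) is equivalent to the first row of (1.4) or (1.5), and it forces $\beta=\beta_i$.

Reducing modulo $\mathcal D\partial$ means letting each $\partial$ differentiate the functions to its right. Thus $L_i\Phi-\Phi D_i\equiv0$ is the second row, and $[D_i,K]+\beta_i\Phi\equiv0$ is the third. ∎

### 4.2 Darboux transformations

**Proof of Theorem 1.1(b) and (c).** Again only fact 3 remains. Let $\mathcal P$ be the ring of formal pseudodifferential operators in $\partial$. By Lemma 2.2,

$$
\widehat L_i-L_i=[W,L_i]W^{-1},
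$$

and the left side contains no negative powers of $\partial$.

*The parabolic weights.* Here $W=1+\mathcal A\partial^{-1}+\cdots$, so

$$
[W,L_1]=-\mathcal A'-[\mathcal A,C_1]+O(\partial^{-1}),\qquad
[W,L_2]=-[\mathcal A,C_2]_S\,S+O(\partial^{-1}).
$$

Hence $\widehat L_1=L_1-\Delta_1$ and $\widehat L_2=L_2-\Delta_2S$, which is (b).

*The continuum weights.* Write $W=1-\mathcal A\partial_a^{-1}+v\partial_a^{-2}+\cdots$, and put $\omega=[\mathcal A,C]+\mathcal A_a\mathcal A-v_a$. Since $W^{-1}=1+\mathcal A\partial_a^{-1}+\cdots$, we have

$$
\begin{aligned}
[W,L_1]W^{-1}&=2\mathcal A_a+(\mathcal A_x+\mathcal A_{aa}+2\omega)\partial_a^{-1}+O(\partial_a^{-2}),\\
[W,L_2]W^{-1}&=\partial_a\mathcal A_a+\omega+O(\partial_a^{-1}).
\end{aligned}
$$

So $\widehat L_1$ and $\widehat L_2$ are the operators of the weights $C-\mathcal A_a$ and $\Lambda-\omega$. The coefficient of $\partial_a^{-1}$ in the first line must vanish, so $\omega=-\frac12(\mathcal A_x+\mathcal A_{aa})$. This is (c). ∎

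The closed equations for $\mathcal A$ stated in [Rod26, Theorems 4.6 and 5.5] follow by subtraction.

**Corollary 4.2.** *In the parabolic regime,*

$$
\mathcal H\Delta_2+\Delta_1'C_2-\Delta_2'C_1(Su)-[\Lambda_1,\Delta_2]_S-[\Delta_1,\Lambda_2]_S-[\Delta_1,\Delta_2]_S=0 .
$$

*In the continuum regime,*

$$
\begin{aligned}
&\mathcal A_{at}+\tfrac14\mathcal A_{xx}+\tfrac1{12}\mathcal A_{aaaa}+\tfrac12(\mathcal A_a^2)_a+\tfrac12[\mathcal A_a,\mathcal A_x]\\
&\qquad-(C\mathcal A_a)_a-\tfrac12[C,\mathcal A_x-\mathcal A_{aa}]+[\mathcal A_a,\Lambda]=0 .
\end{aligned}
$$

**Proof.** The left sides are $\widehat Z-Z$ and $-\frac12(\widehat{\mathscr E}_2-\mathscr E_2)$, where hats denote evaluation at the dressed weights. ∎

## 5. Solution Construction on Product Graphs

This section reproves the construction that supplies multipoint data to Theorem 1.1(a). Let $(C_k,\Lambda_k^0)$ solve the discrete diamond equations, and let $\Psi^0,\Phi^0$ satisfy the first two lines of (1.1) for these weights. In [Rod26] these are block-diagonal data on a product of $m$ lattices, but the proof does not use that structure.

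Let $B_u(x,y)\in\operatorname{End}(E)$ be defined for $x,y$ on the $T$-orbit of $u$, with $P(u)=I+B_u(u,u)$ invertible. Invertibility is automatic for the strictly triangular propagators of [Rod26]. Assume that

$$
B_{Tu}(x,y)-B_u(x,y)=B_u(x,Tu)B_{Tu}(Tu,y), \tag{5.1}
$$

and that for each $k$, with the index dropped,

$$
\begin{aligned}
&C(x)B_{Su}(Sx,Sy)-\Lambda^0(Tx)B_{Su}(STx,Sy)-B_u(Tx,Ty)C(y)+B_u(Tx,y)\Lambda^0(y)\\
&\qquad=B_u(Tx,Tu)C(u)B_{Su}(Su,Sy).
\end{aligned}\tag{5.2}
$$

Define $\Lambda_k=P\Lambda_k^0P(S_ku)^{-1}$ and

$$
\begin{aligned}
\Psi&=\Psi^0+\sum_{p<0}\Psi^0(T^pu)B_{T^{-1}u}(T^pu,u),\qquad
\Phi=\Phi^0+\sum_{q\le0}B_u(u,T^qu)\Phi^0(T^qu),\\
K&=\sum_{p,q\le0}\Psi^0(T^pu)\big[\delta_{pq}I+B_u(T^pu,T^qu)\big]\Phi^0(T^qu).
\end{aligned}
$$

As in [Rod26, Definition 2.21], we assume that these sums converge and may be reindexed, multiplied out, and telescoped with vanishing tails.

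**Theorem 5.1.** *The weights $(C_k,\Lambda_k)$ solve the diamond equations, and $(\Psi,\Phi,K)$ satisfies the linear conditions for them. Hence Theorem 1.1(a) applies whenever the resolvent exists.*

**Proof.** Fix $u$ and index its orbit by $p\mapsto T^pu$. Regard $\Psi^0$ as a row, $\Phi^0$ as a column and $B=B_u$ as a matrix. Let $e_p$ be the unit columns, $e_p^*$ the unit rows, and $\chi$ the projection onto $p\le0$. With $\mathsf U=1+\chi B$ and $\mathsf V=1+B\chi$, the definitions read

$$
\Psi(Tu)=\Psi^0\mathsf Ue_1,\qquad \Phi(u)=e_0^*\mathsf V\Phi^0,\qquad K(u)=\Psi^0\mathsf U\chi\Phi^0 .
$$

Both hypotheses have the form

$$
\mathsf L\widetilde B-B\mathsf L=B\rho\widetilde B,\qquad \rho=\mathsf L\widetilde\chi-\chi\mathsf L .
$$

- For (5.1), take $\mathsf L=1$ and $\widetilde B=B_{Tu}$, and let $\widetilde\chi$ project onto $p\le1$. Then $\rho=e_1e_1^*$.
- For (5.2), let a tilde denote the same object on the orbit of $Su$, and let $\mathsf L$ be bidiagonal with $\mathsf L_{p+1,p}=C(T^pu)$ and $\mathsf L_{pp}=-\Lambda^0(T^pu)$. Then $\rho=e_1C(u)e_0^*$. The seed equations read $\widetilde\Psi^0=\Psi^0\mathsf L$ and $\Phi^0=\mathsf L\widetilde\Phi^0$.

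In both cases the product rule gives the following identities, whose entries are finite sums:

$$
\mathsf L\widetilde{\mathsf U}-\mathsf U\mathsf L=\mathsf U\rho\widetilde B,\qquad
\mathsf L\widetilde{\mathsf V}-\mathsf V\mathsf L=B\rho\widetilde{\mathsf V},\qquad
\mathsf L\widetilde{\mathsf U}\widetilde\chi-\mathsf U\chi\mathsf L=\mathsf U\rho\widetilde{\mathsf V}. \tag{5.3}
$$

*The kernel.* Placing the third identity between the seed row and the seed column gives the two kernel identities.

*The waves.* Let $w(Tu)=\mathsf Ue_1$, so that $\Psi(u)=\Psi^0w(u)$. Setting $x=y=Tu$ in (5.1) shows that $P(Tu)^{-1}=I-B_u(Tu,Tu)$. In case (5.1), the first identity of (5.3) at $T^{-1}u$ and the second at $u$ then give

$$
\mathsf Ue_0=w(u)P(u),\qquad e_1^*\mathsf V\Phi^0=P(Tu)^{-1}\Phi(Tu).
$$

Now take case (5.2). Applying the first identity to $e_0$ and multiplying on the right by $P(Su)^{-1}$ gives

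$$
\mathsf L\,w(Su)=w(Tu)C-w(u)\Lambda . \tag{5.4}
$$

Multiplying on the left by the row $\Psi^0$ gives the first line of (1.1). The second identity, placed between $e_1^*$ and $\widetilde\Phi^0$, gives

$$
P(Tu)^{-1}\big(C\Phi(Su)-\Phi(Tu)\big)=\Lambda^0(Tu)P(TSu)^{-1}\Phi(TSu),
$$

which is the second line of (1.1).

*The diamond equations.* The $w(u)$ are the columns of the invertible series

$$
\mathsf W=1+\sum_{n\ge1}T^nB_{T^{-1}u}(T^{-n}u,u).
$$

Let $L_k^0$ and $L_k$ be the operators of §3 for the weights $(C_k,\Lambda_k^0)$ and $(C_k,\Lambda_k)$. Equation (5.4) says that $L_k^0\mathsf W=\mathsf WL_k$. The $L_k^0$ commute, so the $L_k$ commute, and Proposition 3.1 completes the proof. ∎

## References

[CS13] O. Chvartatskyi and Yu. Sydorenko, *A new bidirectional generalization of (2+1)-dimensional matrix k-constrained KP hierarchy*, arXiv:1303.6510.

[DM13] A. Dimakis and F. Müller-Hoissen, *Binary Darboux transformations in bidifferential calculus and integrable reductions of vacuum Einstein equations*, SIGMA 9 (2013), 009.

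[LM97] Q. P. Liu and M. Mañas, *Vectorial Darboux transformations for the Kadomtsev–Petviashvili hierarchy*, arXiv:solv-int/9705012.

[LNT09] C. X. Li, J. J. C. Nimmo and K. M. Tamizhmani, *On solutions to the non-Abelian Hirota–Miwa equation and its continuum limits*, arXiv:0809.3833.

[Nim94] J. J. C. Nimmo, *Darboux transformations from reductions of the KP hierarchy*, arXiv:solv-int/9410001.

[Nim06] J. J. C. Nimmo, *On a non-Abelian Hirota–Miwa equation*, J. Phys. A 39 (2006), 5053–5065.

[OS93] W. Oevel and W. Schief, *Darboux theorems and the KP hierarchy*, in Applications of Analytic and Geometric Methods to Nonlinear Differential Equations, Kluwer, 1993.

[QR22] J. Quastel and D. Remenik, *KP governs random growth off a 1-dimensional substrate*, Forum Math. Pi 10 (2022), e10.

[Rod26] C. A. Rodriguez, *Non-Abelian Hirota–Miwa equations for the KPZ universality class*, arXiv:2608.02772.

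[Sak09] A. Sakhnovich, *On the GBDT version of the Bäcklund–Darboux transformation and its applications to the linear and nonlinear equations and Weyl theory*, arXiv:0909.1537.

[UT84] K. Ueno and K. Takasaki, *Toda lattice hierarchy*, Adv. Stud. Pure Math. 4 (1984), 1–95.

[ZS74] V. E. Zakharov and A. B. Shabat, *A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem. I*, Funct. Anal. Appl. 8 (1974), 226–235.
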